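\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Moody}{\mathbb M}
\newcommand{\cO}{\mathcal O}

\title{\bf The Burau representation for $n=4$: a finiteness criterion,\\
and an obstruction to the parity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bharathram, Birman and Brendle have announced that the Burau representation of
$\B_4$ is faithful. We set out to give a simpler proof, and we have not found
one: \emph{faithfulness is not proved here}. We show instead that their
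argument cannot be correct as written, since it would apply equally to the
unfaithful specialization $t=-1$. We also give a short proof of a weaker
theorem: the representation is faithful if and only if the group generated by
Birman's two $3\times3$ matrices is finitely presented.
\end{abstract}

\section{Introduction}
\label{section:intro}

Write $\B_n$ for the braid group, with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$. The (unreduced) \emph{Burau representation}
$\rho_n\colon\B_n\to\GL_n(\Z[t,t^{-1}])$ of \cite{burau} is given by
\[
\rho_n(\sigma_i)=I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.
\]
Over $\Q(t)$ it is the sum of a trivial representation and the \emph{reduced}
representation $\psi_n$, so $\rho_n$ and $\psi_n$ have the same kernel. This
kernel is trivial for $n=3$, by Magnus--Peluso \cite{MP}. It is nontrivial for
$n\geq9$ by Moody \cite{moody}, for $n\geq6$ by Long--Paton \cite{LP}, and for
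$n=5$ by Bigelow \cite{bigelow}.

For $n=4$, set
\[
a=\sigma_1\sigma_3^{-1},\qquad b=\sigma_2a\sigma_2^{-1},\qquad
A=\psi_4(a),\qquad B=\psi_4(b),\qquad G=\langle A,B\rangle .
\]
Birman showed that $\rho_4$ is faithful exactly when $G$ is free on $A$ and $B$
\cite[Theorem 3.19]{birman}. Following work of Alperin--Farb--Noskov
\cite{AFN}, Witzel--Zaremsky proved that $A^3$ and $B^3$ generate a free group
\cite{WZ}. In July 2026, Bharathram--Birman--Brendle announced a topological
proof that $\rho_4$ is faithful \cite{BBB}.

Our aim was a simpler proof of that statement, and we fall short of it. What we
can prove is that $A$ and $B$ satisfy either no relation or infinitely many
independent ones.

\begin{maintheorem}
The following are equivalent.
\begin{enumerate}
\item The Burau representation $\rho_4$ is faithful.
\item The group $G$ is finitely presented.
\item The group $H_2(G;\Z)$ is finitely generated.
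\end{enumerate}
\end{maintheorem}

We have not been able to verify (2) or (3).

\paragraph{The parity method.}
There is a reason why we do not simply shorten the argument of \cite{BBB}. That
argument attaches to a braid $\Psi$ a geometric intersection number
$\iota(\Psi)$ and a \emph{parity condition}; both are recalled in
Section~\ref{section:moody}. Call a pure braid \emph{Brunnian} if deleting any
one strand makes it trivial, and regard $\B_4$ as a subgroup of $\B_n$ for
$n\geq4$ in the standard way. The argument rests on two assertions.
\begin{itemize}
\item[(I)] Every nontrivial Brunnian $4$-braid has a conjugate that is a
``proper product'' $\Phi'\cdot\Gamma_1$ \cite[proof of Theorem 6.9]{BBB}.
\item[(II)] For every such proper product $\Phi$ there is a point-pushing (hence
pure) braid $\Gamma\in\B_5$ such that $\Phi\Gamma$ and $\Gamma$ both satisfy the
parity condition and $\iota(\Phi\Gamma)\neq\iota(\Gamma)$
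\cite[Proposition 6.7]{BBB}.
\end{itemize}

\begin{theorem}
\label{theorem:obstruction}
There is a nontrivial Brunnian braid $\Theta\in\B_4$ with the following
property. Let $\Phi$ be a conjugate of $\Theta$, let $n\geq4$, and let
$\Gamma\in\B_n$ be pure. If $\Phi\Gamma$ and $\Gamma$ both satisfy the parity
condition, then $\iota(\Phi\Gamma)=\iota(\Gamma)$.
\end{theorem}

Hence at least one of (I) and (II) is false. This remains so if one changes the
definition of a proper product, chooses a different pure braid $\Gamma$, or adds
more punctures. Theorem~\ref{theorem:obstruction} does not say that $\rho_4$ is
unfaithful. We know of no other proof of faithfulness, however, and so we regard
the question as open.

\paragraph{Strategy of proof.}
For the Main Theorem we enlarge $G$ to $G\rtimes\Z$ by adjoining
$\psi_4(\sigma_1)$. Because the Burau representation is unitary, this larger
group acts freely on a contractible $2$-complex $X$. A relation between $A$ and
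$B$ yields a nonzero $2$-cycle in $X/G$, and translating this cycle by $\Z$
yields infinitely many independent ones.

For Theorem~\ref{theorem:obstruction} we observe that, under the parity
condition, $\iota(\Psi)$ is determined by the Burau matrix of $\Psi$ at $t=-1$.
We then write down a nontrivial Brunnian braid whose matrix at $t=-1$ is the
identity.

\paragraph{Relation to earlier work.}
The complex $X$ is a Euclidean building. Cooper--Long combined such buildings
with Squier's form \cite{squier} to study $\psi_4$ modulo a prime \cite{CL}, and
the building over $\Q(t)$ is used in \cite{AFN,WZ}. The closest work is that of
Lee \cite{lee}, who finds a group of unitary matrices acting simply transitively
on the vertices of the building over $\mathbb C(t)$, and shows that faithfulness
would follow from the simple connectivity of a certain subcomplex.
Lemma~\ref{lemma:rigid} and Proposition~\ref{prop:free} should be viewed as
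variants of the freeness of his action. The step from dimension two to freeness
is modeled on Bieri's theorem on finitely presented normal subgroups
\cite{bieri}, and the use of the lower central series follows Stallings
\cite{stallings}. We have not seen the Main Theorem stated elsewhere.

It is classical that $\rho_n$ has a kernel at $t=-1$; see
Brendle--Margalit--Putman \cite{BMP}. The link between $t=-1$ and the absence of
cancellation appears, for pseudo-Anosov braids, in Band--Boyland \cite{BaBo}.
Our braid $\Theta$ is an instance of Long's principle that noncentral normal
subgroups meet nontrivially \cite{long}.

\paragraph{Outline of the paper.}
Section~\ref{section:moody} evaluates the Moody polynomial at $t=-1$.
Section~\ref{section:lattices} studies Burau matrices that fix a vertex of the
building. We apply this to three strands in Section~\ref{section:three}, and to
four strands in Section~\ref{section:four}, where the Main Theorem is proved.
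Section~\ref{section:example} constructs $\Theta$. The proof of
Theorem~\ref{theorem:obstruction} uses only Sections~\ref{section:moody}
and~\ref{section:example}. Standard facts about braid groups can be found in
\cite{birman,KT}.

\section{The Moody polynomial at $t=-1$}
\label{section:moody}

We use the definitions of \cite[Sections 2--4]{BBB}, but none of the results.
Let $D_n$ be a disk with punctures $p_1,\dots,p_n$ and a basepoint $p_*$ on its
boundary. Let $\widetilde D_n$ be the infinite cyclic cover defined by total
winding number, with deck group $\langle t\rangle$. The first homology $V$ of
$\widetilde D_n$ relative to the preimage of $p_*$ is a free
$\Z[t,t^{-1}]$-module of rank $n$. Braids act on it, on the right, by $\rho_n$.

Let $\alpha$ be the straight arc from $p_1$ to $p_2$, and let $\beta_0$ be the
standard arc from $p_*$ to $p_3$. Given a pure braid $\Psi$, put
$\beta=(\beta_0)\Psi$ in minimal position with $\alpha$. Let $q_1,\dots,q_m$ be
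the crossings, in order along $\beta$, and set $\iota(\Psi)=m$. Fix lifts
$\tilde\alpha$ and $\tilde\beta$. If $\tilde\beta$ crosses $t^{k_i}\tilde\alpha$
over $q_i$ with sign $\epsilon_i$, the \emph{Moody polynomial} of $\Psi$ is
\[
\Moody_\Psi(t)=\sum_{i=1}^m\epsilon_it^{k_i}.
\]
It is defined up to a power of $t$, so $|\Moody_\Psi(-1)|$ is well defined.

The subarcs of $\alpha$ and $\beta$ between $q_i$ and $q_{i+1}$ together bound a
disk. Let $d_i$ be the number of punctures in it. The braid $\Psi$ satisfies the
\emph{parity condition} if the sign changes exactly when $d_i$ is odd, that is,
if $\epsilon_{i+1}=(-1)^{d_i}\epsilon_i$ for all $i<m$.

\begin{lemma}
\label{lemma:parity}
If $\Psi$ satisfies the parity condition, then $|\Moody_\Psi(-1)|=\iota(\Psi)$.
\end{lemma}

\begin{proof}
The boundary of the $i$th disk has total winding number $\pm d_i$, so
$k_{i+1}-k_i=\pm d_i$. Thus
$\epsilon_{i+1}(-1)^{k_{i+1}}=\epsilon_i(-1)^{k_i}$, and the $m$ terms of
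$\Moody_\Psi(-1)$ are all $1$ or all $-1$.
\end{proof}

\begin{lemma}
\label{lemma:coefficient}
For pure $\Psi\in\B_n$, the number $|\Moody_\Psi(-1)|$ depends only on the
matrix $\rho_n(\Psi)|_{t=-1}$.
\end{lemma}

\begin{proof}
Algebraic intersection with the lifts of $\alpha$ defines a
$\Z[t,t^{-1}]$-linear map
\[
\ell\colon V\to\Z[t,t^{-1}],\qquad \ell(c)=\sum_j(t^j\tilde\alpha,c)\,t^j.
\]
Consider the loop that follows $\beta$, circles $p_3$ once positively, and
returns along $\beta$. Its lift goes out along $\tilde\beta$ and comes back along
$t\tilde\beta$, so $\ell$ takes the value $(1-t)\Moody_\Psi$ on it. This loop is
the image under $\Psi$ of the corresponding loop for $\beta_0$. If $v\in V$ is
the class of a fixed lift of the latter, then
\[
(1-t)\,\Moody_\Psi=t^j\,\ell\bigl(v\rho_n(\Psi)\bigr)
\]
for some $j$. Now set $t=-1$ and take absolute values.
\end{proof}

\section{Lattices and unitarity}
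\label{section:lattices}

We take $\psi_n(\sigma_i)$ to be the $(n-1)\times(n-1)$ matrix that differs from
the identity only in row $i$, where it has entries $t,-t,1$ in columns
$i-1,i,i+1$. Entries falling outside the matrix are omitted. Its determinant is
$-t$. At $t=1$ we obtain the reflection representation of the symmetric group,
so a braid is pure if and only if its matrix at $t=1$ is the identity.

\begin{lemma}[Squier \cite{squier}]
\label{lemma:unitary}
For all $t$ in some arc of the unit circle about $1$, the specialization of
$\psi_n$ at $t$ preserves a positive definite Hermitian form.
\end{lemma}

\begin{proof}
Write $t=u^2$ with $|u|=1$. Let $J$ be the tridiagonal matrix with $u+\bar u$ on
the diagonal and $-1$ next to it, and let $P_i$ be the $i$th diagonal matrix
unit. With $D=\operatorname{diag}(u,u^2,\dots,u^{n-1})$ we have
$D^{-1}\psi_n(\sigma_i)D=I-uP_iJ$. Since $P_iJP_i=(u+\bar u)P_i$,
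\[
(I-uP_iJ)^*J(I-uP_iJ)=J-(u+\bar u)JP_iJ+JP_iJP_iJ=J.
\]
At $u=1$ the matrix $J$ is the Cartan matrix of type $A_{n-1}$, so $J$ is
positive definite for $u$ near $1$.
\end{proof}

\paragraph{The building.}
Let $\cO\subset\Q(t)$ be the ring of rational functions with no pole at $0$. A
\emph{lattice} is a free $\cO$-submodule of rank $r$ in $\Q(t)^r$. The
simplicial complex $X_r$ has as vertices the lattices up to scalar multiples,
and as simplices the chains
$L_0\supsetneq L_1\supsetneq\dots\supsetneq L_j\supsetneq tL_0$. The group
$\PGL_r(\Q(t))$ acts on it simplicially. We need one standard fact: $X_r$ is
contractible and has dimension $r-1$ \cite[Sections 4.12 and 6.9]{AB}.

\begin{lemma}
\label{lemma:rigid}
Suppose that $M\in\psi_n(\B_n)$ fixes a vertex of $X_{n-1}$, and that $M$ is
unipotent at $t=\eta$, where $\eta\in\{1,-1\}$. Then $M=(\eta t)^kI$ for some
$k\in\Z$.
\end{lemma}

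\begin{proof}
We have $ML=t^kL$ for some lattice $L$ and some $k$. Then $U=(\eta t)^{-k}M$
satisfies $UL=L$. Hence the coefficients $c_j(t)$ and $c_j'(t)$ of the
characteristic polynomials of $U$ and $U^{-1}$ lie in
$\cO\cap\Z[t,t^{-1}]=\Z[t]$.

On the arc of Lemma~\ref{lemma:unitary}, the matrix $U(t)$ is conjugate to a
unitary matrix, so $c_j'(t)=\overline{c_j(t)}=c_j(t^{-1})$. As the arc is
infinite, $c_j'(t)=c_j(t^{-1})$ as Laurent polynomials. Therefore each $c_j$ is
constant. Setting $t=\eta$ shows that the characteristic polynomial of $U$ is
$(\lambda-1)^{n-1}$. A unipotent unitary matrix is the identity, so $U(t)=I$
along the arc, and thus $U=I$.
\end{proof}

\section{Faithfulness for three strands}
\label{section:three}

For three strands the building is a tree, and Lemma~\ref{lemma:rigid} settles
the question. We include this known case because it is the model for the next
section.

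\begin{theorem}[Magnus--Peluso \cite{MP}]
The Burau representation $\rho_3$ is faithful.
\end{theorem}

\begin{proof}
The pure braid group on three strands is the direct product of the free group
$P=\langle\sigma_1^2,\sigma_2^2\rangle$ and the cyclic group generated by
$(\sigma_1\sigma_2)^3$. The latter element maps to $t^3I$.

Let $\overline P$ be the image of $P$ in $\PGL_2(\Q(t))$. By
Lemma~\ref{lemma:rigid} with $\eta=1$, it acts freely on the vertices of the
tree $X_2$. It inverts no edge, since the determinants involved are even powers
of $t$. A group acting freely on a tree is free \cite[Section I.3.3]{serre}.
At $t=-1$ the two generators become
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, whose commutator
is not scalar. So $\overline P$ is free of rank two, and $P\to\overline P$ is
injective because free groups of finite rank are Hopfian.

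An element of $\ker\psi_3$ is pure, so it has the form
$w(\sigma_1\sigma_2)^{3j}$ with $w\in P$. Passing to $\overline P$ gives $w=1$,
and then $t^{3j}=1$ gives $j=0$.
\end{proof}

\section{Relations in the image of the 4-strand braid group}
\label{section:four}

\subsection{The free subgroup $F$}

Let $\pi\colon\B_4\to\B_3$ send $\sigma_1$ and $\sigma_3$ to $\sigma_1$, and
$\sigma_2$ to $\sigma_2$. Its kernel $F$ is free on $a$ and $b$ \cite{GL}, and
$G=\psi_4(F)$. Put
\[
N=\ker\psi_4,\qquad S=\psi_4(\sigma_1),\qquad E=\langle G,S\rangle .
\]
The first part of the next lemma contains Birman's reduction.

\begin{lemma}
\label{lemma:affine}
We have $N\subset[F,F]$. Moreover $E=G\rtimes\langle S\rangle$ with $S$ of
infinite order, and every element of $E$ is unipotent at $t=-1$. An element of
$E$ that is the identity at $t=-1$ lies in $G$.
\end{lemma}

\begin{proof}
At $t=-1$, the generators $\sigma_1,\sigma_2,\sigma_3$ send a row vector
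$(x,y,z)$ to
\[
(x,\,y+x,\,z),\qquad(x-y,\,y,\,z+y),\qquad(x,\,y-z,\,z).
\]
They preserve $x+z$. On the affine plane $x+z=1$, with coordinates $(x,y)$, they
act by
\[
(x,y)\mapsto(x,\,y+x),\qquad(x,y)\mapsto(x-y,\,y),\qquad(x,y)\mapsto(x,\,y+x-1).
\]
Thus $a$ and $b$ act as the translations by $(0,1)$ and $(1,1)$. These vectors
are independent, so $N\cap F\subset[F,F]$.

The linear part of the action is $\pi$ followed by the standard map
$\B_3\to\SL_2(\Z)$, whose kernel is generated by $(\sigma_1\sigma_2)^6$
\cite[Appendix A]{KT}. So if $g\in N$, then $\pi(g)$ is a power of
$(\sigma_1\sigma_2)^6$. Taking determinants shows that $g$ has exponent sum
zero, and hence $\pi(g)=1$. Therefore $N\subset F$.

Since $F$ is normal, every element of $E$ has the form $gS^j$ with $g\in G$. Its
linear part is $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$. The
remaining claims follow.
\end{proof}

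\subsection{A free action}

From now on $X=X_3$, a contractible $2$-complex.

\begin{proposition}
\label{prop:free}
No nontrivial element of $E$ maps a simplex of $X$ to itself.
\end{proposition}

\begin{proof}
Suppose that $M\in E$ preserves a simplex. A simplex has at most three vertices,
so $M^6$ fixes a vertex. By Lemmas~\ref{lemma:rigid} and~\ref{lemma:affine}, we
have $M^6=(-t)^kI$. This matrix is the identity at $t=-1$, so it lies in $G$.
Elements of $G$ have determinant $1$, so $k=0$ and $M^6=I$.

It follows that $M$ is diagonalizable and that its eigenvalues are roots of
unity. Its characteristic polynomial therefore does not depend on $t$. At $t=-1$
this polynomial is $(\lambda-1)^3$, by Lemma~\ref{lemma:affine}. Hence $M=I$.
\end{proof}

\subsection{Second homology}

\begin{lemma}
\label{lemma:dichotomy}
The group $H_2(G;\Z)$ is zero or has infinite rank.
\end{lemma}

\begin{proof}
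By Proposition~\ref{prop:free}, the quotient $X/G$ is a $2$-dimensional
$K(G,1)$. So $H_2(G;\Z)$ is the group of cellular $2$-cycles of $X/G$. By the
same proposition, the infinite cyclic group $E/G$, generated by $S$, permutes
the $2$-cells of $X/G$ freely.

Let $c$ be a nonzero $2$-cycle. Its support is a finite set of $2$-cells, so $c$
and $S^jc$ have a $2$-cell in common for only finitely many $j$. For $m$ large,
no two of the cycles $S^{mj}c$, $j\in\Z$, share a $2$-cell. They are therefore
linearly independent.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If (1) holds then $G\cong F$, which gives (2). The second homology of a finitely
presented group is finitely generated, so (2) implies (3).

Assume (3). Then $H_2(G;\Z)=0$ by Lemma~\ref{lemma:dichotomy}. By
Lemma~\ref{lemma:affine} we have $G=F/N$ with $N\subset[F,F]$, so Hopf's formula
\cite[Theorem II.5.3]{brown} reads
\[
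H_2(G;\Z)\cong\frac{N\cap[F,F]}{[F,N]}=\frac{N}{[F,N]}.
\]
Thus $N=[F,N]$. By induction, $N$ lies in every term of the lower central series
of $F$. These terms have trivial intersection, by a theorem of Magnus
\cite[Chapter 5]{MKS}. Hence $N=1$.
\end{proof}

\section{An example}
\label{section:example}

We finish by constructing the braid $\Theta$. The pure $4$-braids that become
trivial when the fourth strand is deleted form a free group $K$ with basis
\[
x_1=\sigma_3\sigma_2\sigma_1^2\sigma_2^{-1}\sigma_3^{-1},\qquad
x_2=\sigma_3\sigma_2^2\sigma_3^{-1},\qquad x_3=\sigma_3^2 .
\]
Writing $[g,h]=ghg^{-1}h^{-1}$, we set
\[
z=x_1x_2x_3=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3,\qquad
w=[x_1,[x_2,x_3]],\qquad \Theta=[z^2,w].
\]

\begin{lemma}
\label{lemma:theta}
The braid $\Theta$ is nontrivial and Brunnian, and $\rho_n(\Theta)|_{t=-1}=I$
for all $n\geq4$.
\end{lemma}

\begin{proof}
Deleting strand $i\leq3$ kills $x_i$, and deleting strand $4$ kills all of $K$.
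In each case $w$ becomes trivial, and so does $\Theta$. Thus $\Theta$ is
Brunnian.

If $\Theta=1$, then $z^2$ and $w$ commute in the free group $K$, so they are
powers of a common element. That element has nonzero image in $H_1(K)=\Z^3$,
because $z^2$ does. Since $w$ has zero image, we would get $w=1$, which is
false. Thus $\Theta\neq1$.

Next,
\[
\rho_3(\sigma_1\sigma_2)|_{t=-1}=\begin{pmatrix}2&-2&1\\1&0&0\\0&1&0\end{pmatrix}
\]
has characteristic polynomial $(\lambda-1)(\lambda^2-\lambda+1)$, which divides
$\lambda^6-1$. So $T=(\sigma_1\sigma_2)^6$ satisfies $\rho_n(T)|_{t=-1}=I$ for
all $n\geq3$. The braid $(\sigma_1\sigma_2)^3z$ is the full twist, which is
central in $\B_4$. Hence $z^2$ and $T^{-1}$ differ by a central element, and
$\Theta=[T^{-1},w]$. This commutator maps to the identity at $t=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:obstruction}]
By Lemma~\ref{lemma:theta}, any conjugate $\Phi$ of $\Theta$ satisfies
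$\rho_n(\Phi)|_{t=-1}=I$. So $\Phi\Gamma$ and $\Gamma$ are pure braids with the
same matrix at $t=-1$. If both satisfy the parity condition, then
Lemmas~\ref{lemma:parity} and~\ref{lemma:coefficient} give
\[
\iota(\Phi\Gamma)=|\Moody_{\Phi\Gamma}(-1)|=|\Moody_\Gamma(-1)|=\iota(\Gamma).
\qedhere
\]
\end{proof}

The role of $t=-1$ can already be seen in the worked example of
\cite[Section 7]{BBB}. The two arcs compared there cross $\alpha$ in $8$ and $20$
points, and their Moody polynomials take the values $8$ and $-20$ at $t=-1$. A
proof that $\rho_4$ is faithful must also detect braids such as $\Theta$, and for
these the value at $t=-1$ gives no information.

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and
Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem{AFN} R.~C. Alperin, B.~Farb and G.~A. Noskov, A strong Schottky lemma
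for nonpositively curved singular spaces, \emph{Geom. Dedicata} 92 (2002),
235--243.

\bibitem{BaBo} G.~Band and P.~Boyland, The Burau estimate for the entropy of a
braid, \emph{Algebr. Geom. Topol.} 7 (2007), 1345--1378.

\bibitem{BBB} V.~Bharathram, J.~S. Birman and T.~E. Brendle, The Burau
representation is faithful for $n=4$, arXiv:2607.05283 (2026). We refer to the
version in which faithfulness on the Brunnian subgroup is Theorem 6.9.

\bibitem{bieri} R.~Bieri, Normal subgroups in duality groups and in groups of
cohomological dimension 2, \emph{J. Pure Appl. Algebra} 7 (1976), 35--51.

\bibitem{bigelow} S.~Bigelow, The Burau representation is not faithful for
$n=5$, \emph{Geom. Topol.} 3 (1999), 397--404.

\bibitem{birman} J.~S. Birman, \emph{Braids, Links, and Mapping Class Groups},
Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{BMP} T.~Brendle, D.~Margalit and A.~Putman, Generators for the
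hyperelliptic Torelli group and the kernel of the Burau representation at
$t=-1$, \emph{Invent. Math.} 200 (2015), 263--310.

\bibitem{brown} K.~S. Brown, \emph{Cohomology of Groups}, Grad. Texts in Math.
87, Springer, 1982.

\bibitem{burau} W.~Burau, \"Uber Zopfgruppen und gleichsinnig verdrillte
Verkettungen, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 179--186.

\bibitem{CL} D.~Cooper and D.~D. Long, On the Burau representation modulo a
small prime, \emph{Geom. Topol. Monogr.} 1 (1998), 127--138.

\bibitem{GL} E.~A. Gorin and V.~Ya. Lin, Algebraic equations with continuous
coefficients and some problems of the algebraic theory of braids, \emph{Math.
USSR-Sb.} 7 (1969), 569--596.

\bibitem{KT} C.~Kassel and V.~Turaev, \emph{Braid Groups}, Grad. Texts in Math.
247, Springer, 2008.

\bibitem{lee} D.~Lee, Salter's question on the image of the Burau
representation of $B_4$, arXiv:2412.11853 (2024).

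\bibitem{long} D.~D. Long, A note on the normal subgroups of mapping class
groups, \emph{Math. Proc. Cambridge Philos. Soc.} 99 (1986), 79--87.

\bibitem{LP} D.~D. Long and M.~Paton, The Burau representation is not faithful
for $n\geq6$, \emph{Topology} 32 (1993), 439--447.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group
Theory}, Interscience, 1966.

\bibitem{MP} W.~Magnus and A.~Peluso, On a theorem of V.~I. Arnol'd,
\emph{Comm. Pure Appl. Math.} 22 (1969), 683--692.

\bibitem{moody} J.~A. Moody, The Burau representation of the braid group $B_n$
is unfaithful for large $n$, \emph{Bull. Amer. Math. Soc.} 25 (1991), 379--384.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{squier} C.~C. Squier, The Burau representation is unitary,
\emph{Proc. Amer. Math. Soc.} 90 (1984), 199--202.

\bibitem{stallings} J.~Stallings, Homology and central series of groups,
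\emph{J. Algebra} 2 (1965), 170--181.

\bibitem{WZ} S.~Witzel and M.~C.~B. Zaremsky, A free subgroup in the image of
the 4-strand Burau representation, arXiv:1304.7923 (2013).

\end{thebibliography}

\end{document}
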